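\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Stochastic shadow Gierer-Meinhardt system]
{A short proof of global existence for the stochastic shadow Gierer-Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short pathwise proof of the theorem of Winter, Xu, Zhai and Zhang that the stochastic shadow Gierer-Meinhardt system has a unique global solution. The uniform bound comes from one exact integration and Gronwall's lemma, without energy or martingale estimates. Their large deviation principle then follows from Schilder's theorem.
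\end{abstract}

\maketitle

\section{Introduction}

Turing \cite{T} observed that diffusion can destabilise a uniform chemical state and so create a spatial pattern. A standard example is the activator-inhibitor system of Gierer and Meinhardt \cite{GM},
\begin{equation}\label{e:GM}
\p_tA=D_1\Delta A-A+\frac{A^p}{H^q},\qquad
\tau\p_tH=D_2\Delta H-H+\frac{A^\alpha}{H^\beta},
\end{equation}
posed with Neumann boundary conditions in a smooth bounded domain $\Om\subset\R^d$. The exponents are positive and satisfy $\frac{p-1}{\alpha}<\frac{q}{\beta+1}$. Jiang \cite{J} proved that solutions are global when $\frac{p-1}{\alpha}<1$.

In the limit $D_2\to\infty$ the inhibitor becomes constant in space, and one obtains the shadow system of Keener \cite{K}. Here the threshold depends on the dimension. Li and Ni \cite{LN} proved global existence for $\frac{p-1}{\alpha}<\frac{2}{d+2}$, Phan \cite{Ph} treated the case of equality, and Li and Yip \cite{LY} found blow-up above this value.

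Winter, Xu, Zhai and Zhang \cite{WXZZ} perturbed the inhibitor by a one-dimensional standard Brownian motion $B_t$:
\begin{equation}\label{e:SGM}
\begin{cases}
\p_tu=\Delta u-u+u^p\xi^{-q},\\
\dif\xi=-\xi\,\dif t+\overline{u^\alpha}\,\xi^{-\beta}\,\dif t+\e\xi\,\dif B_t,\\
\p_\nu u=0\ \text{ on }\p\Om,\qquad u(0)=v,\qquad \xi(0)=\zeta.
\end{cases}
\end{equation}
A bar denotes the mean over $\Om$, and $\e>0$, $\zeta>0$, $0\le v\in\CC:=C(\overline\Om)$. A solution is an adapted process $(u,\xi)$, continuous in $\CC\times\R$, with $u\ge0$ and $\xi>0$, which satisfies the first equation in the mild sense and the second in the It\^o sense. Our aim is a simpler proof of their main result \cite[Theorem 1.1]{WXZZ}.

\begin{thm}\label{t:main}
Let $p,q,\alpha,\beta>0$ satisfy
\begin{equation}\label{e:hyp}
\frac{p-1}{\alpha}<\frac{q}{\beta+1},\qquad \frac{p-1}{\alpha}<\frac{2}{d+2},
\end{equation}
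and if $p<1$ let $v\not\equiv0$. Then Eq.~\eqref{e:SGM} has a unique global solution. Almost surely, $(u,\xi)\in C([0,T];\CC\times\R)$ for all $T>0$, and for all $t\ge0$
\begin{equation}\label{e:lower}
u(t,\cdot)\ge0,\qquad \xi(t)\ge \re^{-(1+\e^2/2)t+\e B_t}\zeta.
\end{equation}
In particular, $\xi(t)\ge\re^{-\frac32t-\e|B_t|}\zeta$ when $\e\le1$.
\end{thm}

\begin{rem}
The two provisos, $\e\le1$ in the last bound and $v\not\equiv0$ when $p<1$, are not stated in \cite{WXZZ}. The proof there is written for $\e=1$, and its contraction estimate uses $p,\alpha\ge1$. Neither proviso can be dropped, as the datum $v\equiv0$ shows. If $p\ge1$, then $u\equiv0$ and \eqref{e:lower} is an equality, so for $\e>1$ the last bound fails on $\{B_t\le0\}$. If $p=\alpha=\frac12$, then besides the solution with $u\equiv0$ there is a spatially constant one, $u=U^2$, where $2\dot U=\xi^{-q}-U$ and $U(0)=0$.
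\end{rem}

The proof in \cite{WXZZ} follows \cite{LN}. It constructs a solution up to a stopping time, controls a stochastic integral by a martingale inequality, derives $L^\ell$ energy estimates from the Gagliardo-Nirenberg inequality, and passes from $L^\ell$ to $L^\infty$ by fractional powers of the Laplacian. The later work \cite{AKN} on Robin boundary conditions also uses stopping times, martingale bounds and energy estimates.

None of these steps is needed. For $p>1$ we read the first equation as a linear heat equation with potential $V=u^{p-1}\xi^{-q}$, and put $m=\alpha/(p-1)$. Up to a factor depending only on the noise, $\overline{V^m}$ is an exact time derivative, and the first inequality in \eqref{e:hyp} makes its integral bounded. The second inequality says that $m>\frac{d+2}{2}$. For such a potential, Duhamel's formula bounds $\|u\|_\infty$ in one step. The bound holds for every continuous driving path, which also gives the large deviation principle of \cite{WXZZ}.

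The ingredients have earlier sources. Removing the noise by a change of unknown is the method of Doss \cite{D} and Sussmann \cite{S}. For Eq.~\eqref{e:SGM}, the explicit formula for $\xi$ is in the proof of \cite[Lemma 3.1]{WXZZ}, and Li and Xu \cite[Lemma 2.2]{LX} used the increasing process $y$ below to prove blow-up. The time integrability of $\overline{u^\alpha}\xi^{-1-\beta-\delta}$ is central to \cite{LN,WXZZ}, with related ideas in \cite{J}. The exponent $m$ appears inside the energy estimate of \cite[Lemma 3.3]{AKN}. That potentials in $L^m$ with $m>\frac{d+2}2$ preserve boundedness is classical \cite[Chapter III]{LSU}, and we include the short argument. Our contribution is to combine these facts directly. We know the deterministic result of \cite{Ph} only through the account in \cite{LX}, and make no comparison with its proof.

Section 2 rewrites the system as a deterministic integral equation. Section 3 proves Theorem \ref{t:main}, Section 4 deduces the large deviation principle, and Section 5 comments on the scope of the method. The hypotheses of Theorem \ref{t:main} are in force throughout.

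\section{Pathwise form of the stochastic shadow Gierer-Meinhardt system}

Fix $T>0$. Let $X=C([0,T];\CC)$ with the uniform norm, and let $X_+$ be its cone of nonnegative elements. Write $\|f\|_m=(\overline{|f|^m})^{1/m}$. With $\Delta$ the Neumann Laplacian, define
$$
S(t)=\re^{(\Delta-1)t},\qquad w(t)=S(t)v,\qquad (\K f)(t)=\int_0^tS(t-s)f(s)\,\dif s .
$$
We use three standard facts about the linear heat equation; see \cite[Part I]{R} and \cite[Sections 6.2 and 7.3]{Pa}.
\begin{itemize}
\item[(S1)] $S(t)$ is a strongly continuous semigroup on $\CC$ with $S(t)1=\re^{-t}$. If $0\le f\not\equiv0$ and $t>0$, then $S(t)f>0$ on $\overline\Om$ by the strong maximum principle.
\item[(S2)] $\|S(t)f\|_\infty\le C\,t^{-\frac{d}{2m}}\|f\|_m$ for $t>0$ and $1\le m<\infty$, where $C=C(\Om,m)$.
\item[(S3)] $S(t)$ is compact for $t>0$, and consequently $\K:X\to X$ is compact.
\end{itemize}

Let $W_T=\{h\in C([0,T];\R):h(0)=0\}$. For $h\in W_T$ and $z\in X_+$, put $E(t)=\re^{h(t)-t}$ and let $y$ be the positive solution of
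\begin{equation}\label{e:y}
y^\beta\dot y=E^{-1-\beta}\,\overline{z^\alpha},\qquad y(0)=\zeta,
\end{equation}
that is,
\begin{equation}\label{e:yexp}
y^{1+\beta}(t)=\zeta^{1+\beta}+(1+\beta)\int_0^tE^{-1-\beta}(s)\,\overline{z^\alpha}(s)\,\dif s.
\end{equation}
Define
$$
\xi_h[z]=Ey,\qquad F_h[z]=z^p\,\xi_h[z]^{-q}.
$$
Since $y\ge\zeta$, we have
\begin{equation}\label{e:xi}
\xi_h[z]\ge E\zeta\ge\re^{-T-\|h\|_\infty}\zeta .
\end{equation}
Hence $\xi_h[z]$ and $F_h[z]$ depend continuously on $(h,z)\in W_T\times X_+$ in the uniform norms, and are bounded on bounded sets.

\begin{lem}\label{l:path}
Let $h(t)=\e B_t-\frac12\e^2t$. A continuous adapted pair $(u,\xi)$ with $u\ge0$ and $\xi>0$ solves Eq.~\eqref{e:SGM} on $[0,T]$ if and only if, almost surely, $\xi=\xi_h[u]$ and
\begin{equation}\label{e:fix}
u=w+\K F_h[u].
\end{equation}
\end{lem}

\begin{proof}
We have $\dif E=-E\,\dif t+\e E\,\dif B_t$. By It\^o's product rule, $\xi$ satisfies the second equation of \eqref{e:SGM} if and only if $y=\xi/E$ satisfies $\dif y=E^{-1}\overline{u^\alpha}\,\xi^{-\beta}\dif t$. This is \eqref{e:y} with $z=u$. Then \eqref{e:fix} is the mild form of the first equation.
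\end{proof}

\section{Global existence and uniqueness for the stochastic shadow Gierer-Meinhardt system}

\subsection{The a priori estimate}
The function $z$ in the next lemma will be either $u$ or a truncation of $u$.

\begin{lem}\label{l:apriori}
Let $h\in W_T$ with $\|h\|_\infty\le N$, and let $u,z\in X_+$ satisfy
$$z\le u,\qquad u=w+\K F_h[z].$$
Then $\|u\|_X\le M$, where $M$ depends only on $N,T,\Om,\zeta,\|v\|_\infty$ and the exponents.
\end{lem}

\begin{proof}
The constants $C$ below depend only on the listed quantities. Put $\phi(t)=\|u(t)\|_\infty$. If $p\le1$, then $F_h[z]\le C(1+u)$ by \eqref{e:xi}. So $\phi(t)\le C+C\int_0^t\phi\,\dif s$, and Gronwall's lemma applies.

Let $p>1$, and set
$$
V=z^{p-1}\xi_h[z]^{-q},\qquad m=\frac{\alpha}{p-1},\qquad\delta=qm-1-\beta .
$$
The conditions \eqref{e:hyp} say that $\delta>0$ and $m>1+\frac d2$. By \eqref{e:y},
$$\|V\|_m^m=\overline{z^\alpha}\,(Ey)^{-qm}=E^{-\delta}y^{-1-\delta}\dot y .$$
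Since $\dot y\ge0$, it follows that
\begin{equation}\label{e:V}
\int_0^T\|V(s)\|_m^m\,\dif s\le\re^{\delta(T+N)}\int_\zeta^\infty r^{-1-\delta}\,\dif r=\frac{\re^{\delta(T+N)}}{\delta\zeta^\delta}.
\end{equation}
Now $F_h[z]=Vz\le Vu$, so (S2) and H\"older's inequality give
\begin{align*}
\phi(t)&\le\|v\|_\infty+C\int_0^t(t-s)^{-\frac d{2m}}\|V(s)\|_m\,\phi(s)\,\dif s\\
&\le\|v\|_\infty+C\left(\int_0^Ts^{-\frac{d}{2(m-1)}}\dif s\right)^{\frac{m-1}m}
\left(\int_0^t\|V(s)\|_m^m\,\phi^m(s)\,\dif s\right)^{\frac1m}.
\end{align*}
The first integral in the last line is finite because $m-1>\frac d2$. Raising to the power $m$ and applying Gronwall's lemma, we get
$$
\phi^m(t)\le C\|v\|_\infty^m\exp\left(C\int_0^T\|V(s)\|_m^m\,\dif s\right).
$$
The right side is bounded by \eqref{e:V}.
\end{proof}

\subsection{Existence and uniqueness of the global solution}

\begin{proposition}\label{p:det}
For every $h\in W_T$, Eq.~\eqref{e:fix} has exactly one solution $u\in X_+$. The map $\Gamma_T(h)=(u,\xi_h[u])$ is continuous from $W_T$ to $C([0,T];\CC\times\R)$.
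\end{proposition}

\begin{proof}
\emph{Existence.} Take $M$ from Lemma \ref{l:apriori} with $N=\|h\|_\infty$. The map
$$u\mapsto w+\K F_h[u\wedge M]$$
sends the closed convex set $X_+$ continuously into itself, and its range is relatively compact by (S3). By Schauder's theorem it has a fixed point $u$. Lemma \ref{l:apriori} with $z=u\wedge M$ gives $u\le M$, so $u$ solves \eqref{e:fix}.

\emph{Uniqueness.} Let $u_1,u_2\in X_+$ be solutions. They are bounded, and $u_i\ge w\ge\re^{-T}\min v$. If $p,\alpha\ge1$, or if $\min v>0$, the functions $r^p$ and $r^\alpha$ are therefore Lipschitz on an interval containing their values. By \eqref{e:yexp} and \eqref{e:xi}, $D(t)=\sup_{s\le t}\|u_1(s)-u_2(s)\|_\infty$ then satisfies $D(t)\le C\int_0^tD\,\dif s$, so $D=0$. The remaining case is treated in Section \ref{s:small}.

\emph{Continuity.} Let $h_n\to h$, with corresponding solutions $u_n$ and $u$. By Lemma \ref{l:apriori}, $(u_n)$ is bounded in $X$, and hence so is $(F_{h_n}[u_n])$. By (S3), $(u_n)$ is relatively compact. Every limit point solves \eqref{e:fix} for $h$, and so equals $u$. Thus $u_n\to u$ and $\xi_{h_n}[u_n]\to\xi_h[u]$.
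\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $h(t)=\e B_t-\frac12\e^2t$, and define $(u,\xi)=\Gamma_T(h|_{[0,T]})$ on $[0,T]$. A solution of \eqref{e:fix} restricts to a solution on any shorter interval, so by uniqueness these definitions agree for different $T$. In particular $(u(t),\xi(t))$ is a continuous function of $h|_{[0,t]}$, so the process is adapted. By Lemma \ref{l:path} and Proposition \ref{p:det}, it is the unique solution of Eq.~\eqref{e:SGM}. The bound \eqref{e:lower} is the first inequality in \eqref{e:xi}.
\end{proof}

\begin{rem}
The function $u$ is a classical solution for $t>0$. Indeed, $F_h[u]$ is bounded, so $u$ is H\"older continuous away from $t=0$. Almost surely $\xi=Ey$ is H\"older continuous too. Hence so is $F_h[u]$ away from $t=0$, and the linear theory of \cite[Chapter IV]{LSU} applies.
\end{rem}

\subsection{Uniqueness for exponents below one}\label{s:small}
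It remains to prove uniqueness when $v$ has zeros and $\min(p,\alpha)<1$, a case outside the contraction argument of \cite{WXZZ}. We compare two solutions through their ratio, that is, in Thompson's metric \cite{Th}. The lower bound used for $p<1$ is modelled on \cite{AE}.

Let $u_1,u_2\in X_+$ solve \eqref{e:fix}, and write $\xi_i=\xi_h[u_i]$ and $F_i=F_h[u_i]$. The constants $c,C>0$ may now depend on $u_1,u_2$. Note that $c\le\xi_i\le C$.

\medskip
\noindent\textbf{Step 1: $u_1\le Cu_2$ and $u_2\le Cu_1$.}
Suppose first that $p\ge1$. Then $F_i\le Cu_i$, so $u_i\le w+C\K u_i$. Since $\K^nw=t^nw/n!$ and $\|\K^n\|\le T^n/n!$, iteration gives
\begin{equation}\label{e:w}
w\le u_i\le\re^{Ct}w .
\end{equation}
This proves the claim. It also proves uniqueness when $v\equiv0$, so from now on $v\not\equiv0$, and $u_i\ge w>0$ for $t>0$.

Suppose next that $p<1$. Put $\mu(t)=\min_xu_2(t,x)$ and $J(t)=\int_0^t\mu^p\,\dif s$. By \eqref{e:fix} and (S1), $\mu\ge cJ$, so $\dot J\ge cJ^p$. As $J(t)>0$ for $t>0$, integration gives $u_2\ge cJ\ge c\,t^{1/(1-p)}$. For $\eta>0$, Young's inequality now yields
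$$t\eta^p\le t^{1/(1-p)}+\eta\le C(u_2+\eta).$$
Let $\lambda$ be the maximum of $u_1/(u_2+\eta)$ on $[0,T]\times\overline\Om$. Then $F_1\le C\lambda^p(F_2+\eta^p)$, and therefore
$$
u_1=w+\K F_1\le u_2+C\lambda^p(u_2+t\eta^p)\le(1+C\lambda^p)(u_2+\eta).
$$
Thus $\lambda\le1+C\lambda^p$ with $C$ independent of $\eta$. Since $p<1$, this bounds $\lambda$ uniformly in $\eta$. Letting $\eta\to0$ gives $u_1\le Cu_2$, and the other inequality follows by symmetry.

\medskip
\noindent\textbf{Step 2: $u_1=u_2$.}
By Step 1, the nondecreasing function
$$\rho(t)=\sup_{0<s\le t}\big\|\log\big(u_1(s)/u_2(s)\big)\big\|_\infty$$
is bounded. For $a,b>0$ we have
$$(a\wedge b)\,|\log(a/b)|\le|a-b|\le(a\vee b)\,|\log(a/b)| .$$
Hence $\|u_1^\alpha(t)-u_2^\alpha(t)\|_\infty\le C\rho(t)$, and \eqref{e:yexp} gives $|\log(\xi_1(t)/\xi_2(t))|\le C\int_0^t\rho\,\dif s$. Consequently
\begin{equation}\label{e:ratio}
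|\log(F_1/F_2)|\le p\rho(t)+C\int_0^t\rho\,\dif s\qquad\text{on }(0,t]\times\overline\Om .
\end{equation}

If $p<1$, we use that $\K$ preserves order and $w\ge0$. The bound \eqref{e:ratio} then passes to the ratio of $u_1=w+\K F_1$ and $u_2=w+\K F_2$, so $\rho(t)\le p\rho(t)+C\int_0^t\rho\,\dif s$.

If $p\ge1$, then \eqref{e:w} and \eqref{e:ratio} give $|F_1-F_2|\le C\rho w$. Applying $\K$, we get $|u_1(t)-u_2(t)|\le Cw(t)\int_0^t\rho\,\dif s$, while $u_1\wedge u_2\ge w$.

In both cases $\rho(t)\le C\int_0^t\rho\,\dif s$, so $\rho=0$ by Gronwall's lemma. This completes the proof of Proposition \ref{p:det}.\qed

\section{Large deviation results}

A family $\{Z_\e\}$ of random variables in a Polish space satisfies the large deviation principle with rate function $I$ if the sets $\{I\le a\}$, $a<\infty$, are compact and
$$
\limsup_{\e\to0}\e\log\PP(Z_\e\in F)\le-\inf_FI,\qquad
\liminf_{\e\to0}\e\log\PP(Z_\e\in G)\ge-\inf_GI
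$$
for all closed $F$ and open $G$.

Let $H$ be the space of absolutely continuous $h\in W_1$ with $\|h\|_H^2=\int_0^1\dot h^2\,\dif t<\infty$. For $h\in H$, consider Eq.~\eqref{e:SGM} with $\e\,\dif B_t$ replaced by $\dot h\,\dif t$. The proof of Lemma \ref{l:path}, with the ordinary product rule, shows that its unique solution $(u_h,\xi_h)$ is $\Gamma_1(h)$. We now recover \cite[Theorem 4.4]{WXZZ}.

\begin{thm}\label{t:LDP}
Let $(u_\e,\xi_\e)$ solve Eq.~\eqref{e:SGM} with noise $\sqrt\e\,\xi\,\dif B_t$ in place of $\e\xi\,\dif B_t$. Then $\{(u_\e,\xi_\e)\}$ satisfies the large deviation principle in $C([0,1];\CC\times\R)$ with rate function
$$
I(u,\xi)=\inf\left\{\tfrac12\|h\|_H^2:\ h\in H,\ (u_h,\xi_h)=(u,\xi)\right\},\qquad\inf\emptyset=\infty .
$$
\end{thm}

\begin{proof}
By Lemma \ref{l:path}, $(u_\e,\xi_\e)=\Gamma_1(h_\e)$ with $h_\e(t)=\sqrt\e B_t-\frac12\e t$. By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, $\{\sqrt\e B\}$ satisfies the large deviation principle in $W_1$, with rate $\frac12\|h\|_H^2$ on $H$ and $\infty$ elsewhere. Since $\|h_\e-\sqrt\e B\|_\infty=\e/2$, the two families are exponentially equivalent, so $\{h_\e\}$ satisfies the same principle \cite[Theorem 4.2.13]{DZ}. The contraction principle \cite[Theorem 4.2.1]{DZ} states that a continuous map preserves the large deviation principle, the new rate being the infimum of the old one over preimages. Apply it to $\Gamma_1$, which is continuous by Proposition \ref{p:det}.
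\end{proof}

\section{Discussion and Outlook}

Each inequality in \eqref{e:hyp} is used once, to make one elementary integral converge: $\int_\zeta^\infty r^{-1-\delta}\dif r$ for the first, and $\int_0^Ts^{-d/(2(m-1))}\dif s$ for the second. The latter diverges when $\frac{p-1}{\alpha}=\frac2{d+2}$, so the argument as written does not reach the endpoint treated in the deterministic case in \cite{Ph}. Above the endpoint, blow-up for Eq.~\eqref{e:SGM} is shown in \cite{LX} for $p\ge\alpha$ and suitable random initial data.

Proposition \ref{p:det} uses nothing about $h$ except its continuity. It therefore gives a pathwise solution for any continuous driving signal, such as a fractional Brownian motion. What the method does require is that the inhibitor be constant in space, so that $\xi^{-qm}$ can be taken out of the spatial mean. Whether a similar argument exists for a noisy version of the full system \eqref{e:GM} is a natural next question.

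\end{document}
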